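\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bA}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\kL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\vdiv}{div}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Muskat problem with a viscosity jump]{The Muskat problem with a viscosity jump:\\ maximum principles and global solutions of small slope}
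\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the gravity-driven Muskat problem in the plane for two fluids with an arbitrary viscosity contrast. In the Rayleigh--Taylor stable regime we prove maximum principles for the first and second derivatives of the interface, under explicit conditions on the slope which do not involve the viscosities. We then show that interfaces of small slope evolve globally if the Rayleigh--Taylor condition holds initially with a scale-invariant margin. The initial velocity and the critical Besov norm may be arbitrarily large. We also show that small slope alone does not imply the Rayleigh--Taylor condition. The proofs rest on a layer potential whose density is the Rayleigh--Taylor function, and on estimates for this density that depend only on the Lipschitz constant of the interface.
\end{abstract}

\maketitle

\section{Introduction}

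When two fluids of different viscosities meet along a free interface, their velocity is not an explicit singular integral of that interface. One can, however, absorb the viscosities into the unknowns, so that a single equation holds in both phases, and write the solution as a layer potential. The density then solves an integral equation of the second kind. Matioc and Prokert \cite{MP} carry this out for two-phase Stokes flow. They use a Rellich identity to bound the resolvent in terms of the Lipschitz constant of the interface alone, and they deduce local well-posedness. Bounds of this type are scale invariant, so they may also carry information about long times.

Here we apply this approach to the global theory of the Muskat problem. Two fluids in a porous medium occupy the domains $\Omega^\pm(t)=\{x_2\gtrless f(t)(x_1)\}$, which are separated by the graph $\Gamma(t)$ of $f(t)$. Their velocities $v^\pm$ and pressures $p^\pm$ satisfy
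\begin{equation}\label{MUS}
\left.
\begin{array}{rcll}
\mu^\pm v^\pm&=&-\mathrm k\big(\nabla p^\pm+(0,\rho^\pm\mathrm g)\big)&\text{in $\Omega^\pm(t)$,}\\
\vdiv v^\pm&=&0&\text{in $\Omega^\pm(t)$,}\\
p^+&=&p^-&\text{on $\Gamma(t)$,}\\
\p_tf&=&\langle v^\pm\,|\,(-f',1)\rangle&\text{on $\Gamma(t)$,}\\
v^\pm&\to&0&\text{at infinity,}
\end{array}\right\}\qquad f(0)=f_0.
\end{equation}
The viscosities $\mu^\pm$, the permeability $\mathrm k$, and the gravity constant $\mathrm g$ are positive, and the densities satisfy $\rho^->\rho^+$. We rescale time so that $\mathrm{kg}(\rho^--\rho^+)=\mu^-+\mu^+$, and we assume throughout that
\[
a:=\frac{\mu^--\mu^+}{\mu^-+\mu^+}\in(-1,1)\setminus\{0\}.
\]
With $J^\pm:=(0,1)+av^\pm$ we define on the interface
\begin{equation}\label{VE}
V:=\langle J^\pm\,|\,(-f',1)\rangle=1+a\p_tf,\qquad E:=\tfrac12\langle J^++J^-\,|\,(1,f')\rangle .
\end{equation}
Both functions are determined by $f(t)$, and we write $V(f)$ and $E(f)$ for them. By Darcy's law, $\langle\nabla p^+-\nabla p^-\,|\,(-f',1)\rangle=\mathrm g(\rho^--\rho^+)V$. Hence the Rayleigh--Taylor condition reads $V>0$.

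Local well-posedness under this condition is due to C\'ordoba, C\'ordoba, and Gancedo~\cite{CCG}. It was extended to rougher data in \cite{CGS,M18,NP,AM}. We use the following result of Abels and Matioc \cite{AM}. For $s\in(3/2,2)$, the maps $E$ and $V-1$ are smooth from $H^s(\R)$ to $H^{s-1}(\R)$, so that
\[
\cO:=\{f\in H^s(\R)\,|\,\inf V(f)>0\}
\]
is open. Each $f_0\in\cO$ gives rise to a unique maximal solution
\begin{equation}\label{LWP}
f\in{\rm C}([0,T_+),\cO)\cap{\rm C}^1([0,T_+),H^{s-1}(\R)),
\end{equation}
and $f\in{\rm C}^\infty((0,T_+),H^k(\R))$ for all $k\in\N$.

For equal viscosities one has $V\equiv1$, and the global theory is governed by the slope. The slope obeys a maximum principle when it is less than $1$ \cite{CG,CCGS}. Solutions are globally regular if the slope is small \cite{CGSV}, and even if $(\sup f_0')(\sup(-f_0'))<1$ \cite{Cam}. They are also global for data that are small in $\dot H^{3/2}(\R)$ \cite{CL,AN}, whereas steep interfaces can turn over \cite{CCFGL}. In the one-phase problem the slope is controlled by a comparison principle \cite{DGN}. All these arguments use either an explicit evolution equation or the comparison principle, and they do not carry over to two fluids of different viscosities. In that case, global solutions are known for small data in subcritical spaces \cite{SCH,CGS}, for data of medium size in a Wiener algebra \cite{GGPS}, and for small data in $\dot B^1_{\infty,1}$ \cite{N}. To our knowledge it has remained open whether the slope obeys a maximum principle, and whether there is a global theory for small slopes.

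Our main result addresses both questions.

\begin{thm}\label{MT1}
Let $s\in(3/2,2)$ and $f_0\in\cO$, and let $f$ be the maximal solution \eqref{LWP}.
\begin{itemize}
\item[(i)] {\em (Maximum principle for the slope)} If $(\sup f_0')(\sup(-f_0'))<1$, then $\sup f'(t)$ and $\sup(-f'(t))$ are nonincreasing on $[0,T_+)$.
\item[(ii)] {\em (Maximum principle for $f''$)} If $\|f_0'\|_\infty\le1/\sqrt3$, then $\|f''(t)\|_\infty$ is nonincreasing on $(0,T_+)$.
\item[(iii)] {\em (Global existence)} For every $\Lambda>0$ there is $\e=\e(a,\Lambda)>0$ such that $T_+=\infty$ whenever
\begin{equation}\label{HYP}
\|f_0'\|_\infty\le\e\qquad\text{and}\qquad|E(f_0)|\le\Lambda V(f_0)\quad\text{on $\R$.}
\end{equation}
In this case $\|E/V\|_\infty$, $\sup V$, and $-\inf V$ are nonincreasing in time, and
\begin{equation}\label{DEC}
\|f''(t)\|_\infty\le\frac{8\pi\|f_0'\|_\infty}{t\,\inf V(f_0)},\qquad t>0.
\end{equation}
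\end{itemize}
\end{thm}

The second condition in \eqref{HYP} keeps the angle between $J^++J^-$ and the interface away from zero. The next theorem shows that this condition does not follow from the first one. It also shows that \eqref{HYP} admits data far outside the range of \cite{GGPS,N}.

\begin{thm}\label{MT2}
Let $\e>0$.
\begin{itemize}
\item[(i)] {\em (Failure of the Rayleigh--Taylor condition)} Let $f\in\bigcap_kH^k(\R)$, let $I$ be a nonempty open interval, and let $q>1$. Then there is $h\in{\rm C}_0^\infty(I)$ with
\[
\|h\|_{W^1_\infty}+\|h\|_{B^{3/2}_{2,q}}<\e\qquad\text{and}\qquad\inf_IV(f+h)<0.
\]
\item[(ii)] {\em (Large admissible data)} For all $\Lambda,M>0$ there is $f_0\in{\rm C}_0^\infty(\R)\cap\cO$ which satisfies \eqref{HYP}, $\|V(f_0)\|_\infty\ge M$, and $\||D|f_0\|_\infty\ge M$.
\end{itemize}
\end{thm}

\begin{rem}
Problem \eqref{MUS} and both conditions in \eqref{HYP} are invariant under the scaling $f_\lambda(t)(x):=\lambda^{-1}f(\lambda t)(\lambda x)$. If the initial slope and velocity are small in $L_\infty$, then \eqref{HYP} holds with $\Lambda=1$. The norms used in \cite{GGPS,N} dominate $\||D|f_0\|_\infty$, so they are arbitrarily large for the data in Theorem~\ref{MT2}~(ii). Those papers do allow rougher data and three dimensions, and the constants in \cite{GGPS} are explicit, while our $\e$ is not.

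Taking $f=0$ and $q=2$ in Theorem~\ref{MT2}~(i), we find data that are arbitrarily small in $W^1_\infty(\R)\cap H^{3/2}(\R)$ and for which the problem is not parabolic. Thus the hypotheses of \cite{CGSV,Cam,CL,AN} do not suffice for a parabolic theory when $a\ne0$. We do not study weak solutions for such data, and we do not decide whether $\e$ in Theorem~\ref{MT1}~(iii) can be chosen independently of $\Lambda$.
\end{rem}

\subsection{Outline}
Section~\ref{S:2} treats the problem at a fixed time and contains the Rellich estimate. In Section~\ref{S:3} we replace the usual vortex sheet by a sheet of sources. Both representations are classical. The point is that the source density is $V$, so that \eqref{MUS} becomes the equal-viscosity equation with $dy$ replaced by the positive measure $V(y)\,dy$. The maximum principles follow from this. In Section~\ref{S:4} we prove Theorem~\ref{MT2} by inserting small bumps at widely separated scales; a limit needed there is justified in Appendix~\ref{S:A}. In Section~\ref{S:5} we linearize the equations for $V$ and $E$ at a single point, with a quadratic remainder. This shows that the Rayleigh--Taylor condition persists, and it leads to the proof of Theorem~\ref{MT1}.

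\subsection{Notation}
We write $H^\infty:=\bigcap_kH^k(\R)$, and $\|\cdot\|_q$ is the norm of $L_q(\R)$. Interfaces are real valued; other functions may be complex valued. The Hilbert transform is $Hu(x):=\frac1\pi\PV\int u(y)(x-y)^{-1}dy$, and $|D|:=H\p_x$. Principal values are taken symmetrically, both at $y=x$ and at infinity. For a given $f$ we set
\[
z(x):=x+if(x),\qquad m:=\frac1{1+f'^2},\qquad\Delta_f(x,y):=\frac{f(y)-f(x)}{y-x}.
\]
Finally, $\sigma^\pm:=1\pm a$.

\section{The fixed-time problem and the resolvent of the double-layer operator}\label{S:2}

Let $\cX$ be the set of functions $f=\ell\,\id+h$ with $\ell\in\R$ and real $h\in H^\infty$. For $f\in\cX$ we define
\[
\cS(f)[u](x):=\frac1\pi\PV\int_\R\frac{u(y)z'(y)}{z(y)-z(x)}\,dy,\qquad\cC(f)[u]:=z'\,\cS(f)[u/z'],
\]
and we omit the argument $f$ when it is clear. By \cite{Cal,CMM}, the norms of these operators on $L_2(\R)$ are bounded in terms of $\|f'\|_\infty$. We use the following standard properties of the Cauchy integral:
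\begin{equation}\label{CAU}
\cC^2=-1\ \text{ on $L_2(\R)$},\qquad(\cS u)'=\cC u'\ \text{ for $u\in H^1(\R)$},\qquad\cC[z']=0.
\end{equation}
Moreover $\cC=-H+\cK$, where
\[
\cK(f)[u](x):=-\frac1\pi\int_\R\p_x\log\big(1+i\Delta_f(x,y)\big)\,u(y)\,dy.
\]
For real $u$ we put
\begin{equation}\label{defA}
\bA(f)[u](x):=-\im\cC(f)[u](x)=\frac1\pi\PV\int_\R\p_x\arctan\Delta_f(x,y)\,u(y)\,dy.
\end{equation}
Up to a constant factor, $\bA(f)$ is the adjoint of the double-layer operator of the graph.

\begin{lemma}\label{L:smooth}
Let $f\in\cX$ and $k\ge1$. The norm of $\cK(f)$ in $\kL(L_2(\R),H^k(\R))$ is bounded in terms of $k$, $\|f'\|_{\dot H^{1/2}}$, and $\|f''\|_{H^k}$. The map $h\mapsto\cK(f+h)$ is smooth from $H^{k+2}(\R)$ to this space.
\end{lemma}

\begin{proof}
For $j\ge1$ we have $(\p_x^j\Delta_f)(x,x+r)=\int_0^1(1-\theta)^jf^{(j+1)}(x+\theta r)\,d\theta$. Hence $\|\p_x^j\Delta_f\|_{L_\infty(\R^2)}\le\|f^{(j+1)}\|_\infty$. Plancherel's theorem in $x$, followed by integration in $r$, gives $\|\p_x^j\Delta_f\|_{L_2(\R^2)}=c_j\|f'\|_{\dot H^{j-1/2}}$. Since $|1+i\Delta_f|\ge1$, the chain rule shows that the kernel of $\cK(f)$ and its first $k$ derivatives in $x$ belong to $L_2(\R^2)$ and depend smoothly on $h$. Both claims follow.
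\end{proof}

The next estimate is known, cf.\ \cite{EFV} and \cite[Theorem~3.5]{M18}. It is the scalar counterpart of the resolvent bound in \cite{MP}. We include the short proof because we need it on the class~$\cX$.

\begin{prop}\label{P:res}
Let $f\in\cX$, $k\ge0$, and $\varphi\in H^k(\R)$. The equation
\begin{equation}\label{IE}
W=\varphi+a\,\cC(f)[\im W]
\end{equation}
has a unique solution $W\in H^k(\R)$, and $\|W\|_{H^k}\le C\|\varphi\|_{H^k}$. For $k=0$ the constant depends only on $a$ and $\|f'\|_\infty$. For $k\ge1$ it depends in addition on the quantities in Lemma~\ref{L:smooth}.
\end{prop}

\begin{proof}
The imaginary part of \eqref{IE} is $(1+a\bA)[\im W]=\im\varphi$, and $\im W$ determines $W$. Let $u\in L_2(\R)$ be real. Write $\cC u=-(B+iP)$ with real $B$ and $P=\bA u$, and put $\varrho:=u+aP$. The operator $\cC$ is antisymmetric with respect to the bilinear form $\int uv/z'\,dx$. By \eqref{CAU}, $w^\pm:=(\cC\pm i)u$ satisfies $\cC w^\pm=\pm iw^\pm$. Therefore $\int(w^\pm)^2/z'\,dx=0$. The real parts of these equations are the Rellich identities
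\[
\int_\R m\big[B^2-(P\mp u)^2+2f'B(P\mp u)\big]dx=0.
\]
Multiply the identity containing $P+u$ by $1+a$ and the other one by $1-a$, and subtract. With $u=\varrho-aP$ this yields
\[
\int_\R m\big[(aB)^2+(1-a^2)(aP)^2\big]dx=\int_\R m\big[a^2\varrho+2(1-a^2)aP-2f'aB\big]\varrho\,dx.
\]
By Young's inequality, $\|aP\|_2\le C\|\varrho\|_2$, and so $\|u\|_2\le C\|(1+a\bA)u\|_2$. This bound is uniform when $a$ is replaced by $\tau a$ with $\tau\in[0,1]$. The method of continuity now settles the case $k=0$. For $k\ge1$ we use Lemma~\ref{L:smooth}, noting that $\bA=-\im\cK$ and $\cC=-H+\cK$.
\end{proof}

Let $f\in H^\infty$. The fields $J^\pm$ are free of divergence and curl. The interface conditions in \eqref{MUS} state that $\langle J^\pm\,|\,(-f',1)\rangle$ and $\mu^\pm\langle J^\pm\,|\,(1,f')\rangle$ are continuous. The usual vortex sheet representation \cite{M18,AM} takes the form
\begin{equation}\label{VS}
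(J_2^\pm+iJ_1^\pm)(\zeta)=1+\frac a\pi\int_\R\frac{E(y)}{z(y)-\zeta}\,dy,\qquad\zeta\in\Omega^\pm .
\end{equation}
We denote the traces of these holomorphic functions by $g^\pm$. By Plemelj's formula, $z'g^\pm=V+i\sigma^\pm E=:G^\pm$, and $G:=G(f):=V+iE$ solves
\begin{equation}\label{EQG}
G=z'+a\,\cC(f)[E].
\end{equation}
Proposition~\ref{P:res} and Lemma~\ref{L:smooth} show that $G-1\in H^\infty$, and that $G-1$ depends smoothly on $f$. Problem \eqref{MUS} is the evolution equation
\[
\p_tf=\Phi(f):=(V(f)-1)/a.
\]

\begin{lemma}\label{L:der}
Let $f,\eta\in H^\infty$ be real, and write $\p G(f)[\eta]=\dot V+i\dot E$. Then the functions
\[
u^\pm:=\dot V+i\sigma^\pm\dot E-i(\eta g^\pm)'
\]
satisfy $\cC u^\pm=\pm iu^\pm$. In particular, $\cC[(g^\pm)']=\pm i(g^\pm)'$.
\end{lemma}

\begin{proof}
Differentiating the kernel of $\cK$, we get
\[
\p\cC(f)[\eta][E]=-\frac i\pi\,\p_x\int_\R\frac{\eta(y)-\eta(x)}{z(y)-z(x)}E(y)\,dy=-i\big(\cS[\eta E/z']-\eta\,\cS[E/z']\big)'.
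\]
By \eqref{EQG}, $a\cS[E/z']=G/z'-1$. Hence \eqref{CAU} and the derivative of \eqref{EQG} give
\[
\dot V+i\dot E=i(\eta G/z')'+a\,\cC[\Xi],\qquad\Xi:=\dot E-i(\eta E/z')'.
\]
Thus $u^\pm=a(\cC\pm i)\Xi$, and the first claim follows from \eqref{CAU}. For $\eta=f'$, translation invariance gives $\p G(f)[\eta]=G'$, and then $u^\pm=(g^\pm)'$.
\end{proof}

\section{The contour integral formulation and the maximum principles}\label{S:3}

The following identity expresses the velocity through $V$ instead of $E$.

\begin{prop}\label{P:source}
For $f\in H^\infty$ we have
\begin{equation}\label{SRC}
V+i(1-a^2)E=z'+ia\,\cC(f)[V].
\end{equation}
In particular,
\begin{equation}\label{CIF}
\Phi(f)(x)=\frac1\pi\PV\int_\R\p_x\arctan\Delta_f(x,y)\,V(y)\,dy.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{EQG}, $G^\pm-z'=a(\cC\pm i)E$, so that $\cC[G^\pm-z']=\pm i(G^\pm-z')$. Apply $\cC$ to the identity
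\[
-2a(V-z')=\sigma^-(G^+-z')-\sigma^+(G^--z').
\]
The right side becomes $2i(V-z'+i(1-a^2)E)$, and $\cC[z']=0$. This proves \eqref{SRC}. Its real part is $V-1=a\bA[V]$, which is \eqref{CIF}.
\end{proof}

For $V\equiv1$, the right side of \eqref{CIF} is that of the equal-viscosity Muskat equation. In that case the first statement of Lemma~\ref{L:max} below goes back to \cite{CG,CCGS}. The other two statements are in the spirit of the nonlinear maximum principles of \cite{CV,CGSV}. Since $V$ is an unknown weight, we need inequalities that hold for each $y$ separately.

Write $A:=\arctan$ and $\Delta:=\Delta_f$. For $j\ge1$, the function $\p_x^jA(\Delta)$ is continuous and equals $-f^{(j)}(x)/y+O(y^{-2})$ as $|y|\to\infty$, locally uniformly in $x$. Since $V-1\in L_2\cap L_\infty$, we may differentiate \eqref{CIF} under the integral sign. We set
\begin{gather*}
r:=y-x,\qquad d:=\Delta-f'(x),\qquad\omega:=A'(\Delta)+A''(\Delta)d,\\
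u:=f''(x),\qquad\bar u:=\frac{2d}r=2\int_0^1(1-\theta)f''(x+\theta r)\,d\theta .
\end{gather*}
The relation $r\p_x^j\Delta=j\p_x^{j-1}\Delta-f^{(j)}(x)$ gives
\begin{align}
\p_x^2A(\Delta)&=\frac{2d\,(1+f'(x)\Delta)}{r^2(1+\Delta^2)^2}-\frac{A'(\Delta)}r\,u,\label{D2}\\
\p_x^3A(\Delta)&=\frac{3\omega(\bar u-u)}{r^2}+\frac18A'''(\Delta)\bar u^3-\frac{A'(\Delta)}r\,u'.\label{D3}
\end{align}

\begin{lemma}\label{L:max}
Let $f\in H^\infty$ satisfy $V(f)\ge0$, and let $\|f'\|_\infty\le L$.
\begin{itemize}
\item[(i)] If $(\sup f')(\sup(-f'))\le1$ and $\pm f'$ has a global maximum at $x$, then $\pm\Phi(f)'(x)\le0$.
\item[(ii)] If $L\le1/\sqrt3$ and $\pm f''$ has a global maximum $K>0$ at $x$, then $\pm\Phi(f)''(x)\le0$.
\item[(iii)] If $L\le1/4$ in {\rm(ii)}, then $\pm\Phi(f)''(x)\le-K^2\inf V/(8\pi L)$.
\end{itemize}
\end{lemma}

\begin{proof}
The expressions \eqref{D2} and \eqref{D3} are odd in $f$, so it suffices to treat the upper sign. In (i) we have $u=0$, $d\le0$, and $1+f'(x)\Delta\ge0$. Hence \eqref{D2} is nonpositive.

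In (ii) we have $u=K$, $u'=0$, and $\bar u\le K$. Therefore
\begin{equation}\label{D4}
r^2\p_x^3A(\Delta)=3\omega(\bar u-K)+\tfrac12A'''(\Delta)d^2\,\bar u .
\end{equation}
With $\ell:=f'(x)$ we compute
\begin{gather*}
\omega=\frac{1-\Delta^2+2\ell\Delta}{(1+\Delta^2)^2},\qquad A'''(\Delta)=\frac{6\Delta^2-2}{(1+\Delta^2)^3},\\
6\omega+A'''(\Delta)d^2=\frac{2(3-\Delta^2-\ell^2+8\ell\Delta+3\ell^2\Delta^2)}{(1+\Delta^2)^3}.
\end{gather*}
Since $\Delta^2,\ell^2\le1/3$, we have $\omega\ge0$ and $A'''(\Delta)\le0$. The last numerator is at least $2(\frac73-\frac83+\frac13)=0$. If $\bar u\ge0$, both terms in \eqref{D4} are nonpositive. If $\bar u<0$, their sum is at most $\frac12(6\omega+A'''(\Delta)d^2)\bar u\le0$. This proves (ii).

In (iii) we have $\omega\ge2/3$, $|A'''(\Delta)|\le2$, and $d^2\le1/4$. For $|r|\ge8L/K$ we also have $|\bar u|\le4L/|r|\le K/2$. So \eqref{D4} is at most $-K+K/8\le-K/2$ for these $r$, and it is nonpositive for all other $r$. Integration in $y$ gives the claim.
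\end{proof}

\section{Interfaces with many scales}\label{S:4}

A small bump at a very fine scale acts linearly on the value of $G$ at its centre. We prove Theorem~\ref{MT2} by composing many such linear maps. The mechanism is related to the classical failure of boundary gradient bounds in ${\rm C}^1$ domains without a Dini condition, cf.\ \cite{W}. For real $\psi\in{\rm C}_0^\infty(\R)$ we write $\psi_\lambda:=\lambda\psi(\cdot/\lambda)$.

\begin{lemma}\label{L:bump}
Let $f\in H^\infty$, $\ell:=f'(0)$, and $G_0=V_0+iE_0:=G(f)(0)$. As $\lambda\to0$,
\[
G(f+\psi_\lambda)(\lambda\,\cdot)-G(f)(\lambda\,\cdot)\to W\qquad\text{in $H^1(\R)$,}
\]
where $W$ is the solution of
\begin{equation}\label{EQW}
W=\frac{iG_0}{1+i\ell}\psi'+a\,\cC(\ell\,\id+\psi)\Big[\im W-\frac{iE_0}{1+i\ell}\psi'\Big].
\end{equation}
\end{lemma}

The proof is given in Appendix~\ref{S:A}. The solution $W$ is $\R$-linear in $G_0$. Hence $G_0\mapsto G_0+W(0)$ is given by a real $2\times2$ matrix $T(\ell,\psi)$ acting on $(V_0,E_0)$.

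Now replace $\psi$ by $\tau\psi$. Lemma~\ref{L:smooth} gives $\cC(\ell\,\id+\tau\psi)=-H+O(\tau)$ in $\kL(H^1(\R))$. Therefore $W=\tau W_1+O(\tau^2|G_0|)$ in $H^1(\R)$, where $W_1$ solves \eqref{EQW} with $-H$ in place of $\cC$. With $m_\ell:=1/(1+\ell^2)$ we find
\begin{align*}
\re W_1&=m_\ell\big[(\ell V_0-(1-a^2)E_0)\psi'-aV_0|D|\psi\big],\\
\im W_1&=m_\ell\big[(V_0+\ell E_0)\psi'+aE_0|D|\psi\big].
\end{align*}
We fix an even function $\psi\in{\rm C}_0^\infty((-1,1),[0,1])$ with $\psi=1$ on $[-1/2,1/2]$. Then $c_\psi:=|D|\psi(0)>0$. We also fix an odd function $\vartheta\in{\rm C}_0^\infty((-1,1))$ with $\vartheta'(0)=1$. Then $|D|\vartheta(0)=0$, and
\begin{align}
T(\ell,\tau\psi)&=I+\tau am_\ell c_\psi\diag(-1,1)+O(\tau^2),\label{T1}\\
T(\ell,\tau\vartheta)&=I+\tau m_\ell\begin{pmatrix}\ell&-(1-a^2)\\1&\ell\end{pmatrix}+O(\tau^2).\label{T2}
\end{align}

Suppose that $\lambda_1\le1$ and $\lambda_{n+1}\le\lambda_n/2$. Then the derivatives of the functions $\psi_{\lambda_n}$ have disjoint supports, up to endpoints. The $j$th Littlewood--Paley block of $\psi_\lambda$ has $L_2$-norm at most $C2^{-3j/2}\min\{2^j\lambda,(2^j\lambda)^{-1}\}$. By Schur's test,
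\begin{equation}\label{NRM}
\Big\|\sum_{n=1}^N\psi_{\lambda_n}\Big\|_{W^1_\infty}\le C,\qquad\Big\|\sum_{n=1}^N\psi_{\lambda_n}\Big\|_{B^{3/2}_{2,q}}\le CN^{1/q},
\end{equation}
with $C$ independent of $N$ and of the scales.

\begin{proof}[Proof of Theorem~\ref{MT2}]
{\em Failure of the Rayleigh--Taylor condition:} The function $G(f)$ does not vanish identically on $I$. Otherwise the holomorphic function \eqref{VS} in $\Omega^+$ would vanish on a boundary arc, hence everywhere, although it tends to $1$ at infinity. After a translation we may assume that $0\in I$ and $G(f)(0)\ne0$. All scales below are chosen so small that the bumps are supported in $I$.

If $E(f)(0)=0$, we first add $\tau\vartheta_\lambda$ with small $\tau$ and $\lambda$. By \eqref{T2} this makes $E(0)$ nonzero, and the perturbation is arbitrarily small in both norms. So we may assume $E_0\neq0$, with $\ell$, $V_0$, $E_0$ as in Lemma~\ref{L:bump}.

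Choose $\tau_*$ with $\tau_*E_0>0$ so small that $\tau_*\vartheta_\lambda$ has norm less than $\e/2$ for all $\lambda\le1$. By \eqref{T2} we can also arrange that $T_*:=T(\ell,\tau_*\vartheta)$ maps $(0,E_0)$ to a vector with negative first component. Then, for large $R$, the vector $T_*(e^{-R}V_0,e^RE_0)$ has negative first component as well. Fix such an $R$ and set $\tau:=R/(Nam_\ell c_\psi)$. By \eqref{T1},
\[
T(\ell,\tau\psi)^N\to\diag(e^{-R},e^R)\qquad\text{as $N\to\infty$.}
\]
We fix $N$ so large that $T_*T(\ell,\tau\psi)^N(V_0,E_0)$ has negative first component and that $C|\tau|(1+N^{1/q})<\e/2$. The latter is possible since $q>1$. Let
\[
h:=\tau\sum_{n=1}^N\psi_{\lambda_n}+\tau_*\vartheta_{\lambda_{N+1}} .
\]
Adding $\tau\psi_{\lambda_n}$ does not change the slope at $0$. We choose $\lambda_1,\dots,\lambda_{N+1}$ one after the other and apply Lemma~\ref{L:bump} at each step. In this way $G(f+h)(0)$ can be brought arbitrarily close to $T_*T(\ell,\tau\psi)^N(V_0,E_0)$. Together with \eqref{NRM}, this proves (i).
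\medskip

\noindent{\em Large admissible data:} Let $\Sigma:=\{V+iE\,|\,|E|<\Lambda V\}$. Suppose that $f\in H^\infty$ is even and that the range of $G(f)$ is relatively compact in $\Sigma$. This holds for $f=0$. By symmetry, $\ell=0$ and $G_0=V_0>0$. The function $W$ belonging to $\tau\psi$ satisfies $\|W\|_\infty\le C|\tau|V_0$.

Fix $\tau$ with $a\tau<0$ so small that $|\tau|\|\psi'\|_\infty\le\e$ and that the closed disc of radius $C|\tau|$ about $1$ lies in $\Sigma$. By \eqref{T1} we may also assume that $V_0+\re W(0)\ge(1+|a\tau|c_\psi/2)V_0$. These conditions do not depend on $f$. By Lemma~\ref{L:bump},
\[
G(f+\tau\psi_\lambda)(\lambda x)=G(f)(\lambda x)+W(x)+o(1)\qquad\text{uniformly in $x$.}
\]
For large $|x|$ the term $W(x)$ is small, and on bounded sets $G(f)(\lambda x)\to V_0$. Hence, for small $\lambda$, the range of $G(f+\tau\psi_\lambda)$ is again relatively compact in $\Sigma$, and $V(0)$ has grown by a factor of at least $1+|a\tau|c_\psi/4$.

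After $N$ steps we obtain $f_0=\tau\sum_{n=1}^N\psi_{\lambda_n}\in\cO$. It satisfies \eqref{HYP} and $|D|f_0(0)=N\tau c_\psi$. Taking $N$ large proves (ii).
\end{proof}

\section{Linearization at a point and proof of the main result}\label{S:5}

To propagate the Rayleigh--Taylor condition we need the sign of $\p_tV$ and $\p_t(E/V)$ at extremal points. We obtain it by freezing the coefficients at such a point and showing that the error is quadratic.

Let $f\in H^\infty$ and $L:=\|f'\|_\infty$. We take the point to be $x=0$ and subtract a constant from $z$, so that $z(0)=0$. For $u$ with $u'\in H^\infty$ we set
\[
\delta u:=u-u(0),\qquad[u]_q:=\Big(\int_\R\frac{|\delta u(y)|^q}{y^2}\,dy\Big)^{1/q},\qquad\tH u(x):=x\,H[\delta u/\id](x).
\]
By Hardy's inequality, $\delta u/\id\in H^\infty$. Moreover $(\tH u)'(0)=|D|u(0)$. Note that $[u]_q$ is the norm of $\delta u/\id$ in $L_q(|x|^{q-2}dx)$. In this section $q\in\{2,4\}$, and we abbreviate
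\[
n:=[f']_2,\qquad\gamma:=|G(0)|.
\]
Then $[f']_4^2\le2Ln$.

We need the following consequence of \cite{Cal,CMM}: there is $L_0>0$ such that the operator $\cS+H$, whose kernel is bounded by $CL/|x-y|$, has norm at most $CL$ on $L_q(\R)$ if $L\le L_0$. By a theorem of Stein \cite{St}, an operator that is bounded on $L_q(\R)$ and has a kernel bounded by $C/|x-y|$ is bounded on $L_q(|x|^\beta dx)$ for $-1<\beta<q-1$, with norm controlled linearly by these two bounds. Thus $H$ is bounded on $L_q(|x|^{q-2}dx)$, and $\cS+H$ has norm at most $CL$ on this space. We may assume $L_0\le1$.

\begin{lemma}\label{L:hol}
Let $L\le L_0$, and let $w'\in H^\infty$ satisfy $\cC w'=\pm iw'$. Then
\[
[\delta w\mp i\tH w]_q\le CL[w]_q\qquad\text{and}\qquad\big|w'(0)\mp i|D|w(0)\big|\le Cn[w]_2 .
\]
\end{lemma}

\begin{proof}
Let $\varphi:=\delta w/z$. For any $w\in{\rm C}_0^\infty(\R)$, the identity
\[
\frac{z(x)}{z(y)(z(y)-z(x))}=\frac1{z(y)-z(x)}-\frac1{z(y)}
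\]
and \eqref{CAU} give $z(x)\cS[\varphi](x)=\int_0^x\cC[w']\,dy$. By Hardy's inequality and density, this formula holds whenever $w'\in L_2(\R)$. Under our hypothesis it yields $\cS\varphi=\pm i\varphi$. Hence
\[
(H\pm i)[\delta w/\id]=(H\pm i)[\delta w/\id-\varphi]+(H+\cS)\varphi .
\]
Since $|\delta w/\id-\varphi|\le L|\delta w/\id|$, the first estimate follows.

Evaluating $\cS\varphi=\pm i\varphi$ at $0$, we get
\[
\pm iw'(0)+|D|w(0)=\frac1\pi\int_\R\frac{\delta w(y)}{y^2}\Big(\frac{y^2z'(0)z'(y)}{z(y)^2}-1\Big)dy .
\]
The bracket is bounded by $C\big(|\delta f'(y)|+\int_0^1|\delta f'(\theta y)|\,d\theta\big)$. The second estimate now follows from the Cauchy--Schwarz and Minkowski inequalities.
\end{proof}

We introduce the functions
\begin{equation}\label{defab}
\alpha:=mV,\qquad b:=\frac ma\big(f'V-(1-a^2)E\big),
\end{equation}
and the numbers
\begin{equation}\label{defk}
\begin{aligned}
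k_1&:=\tfrac i2\big(\sigma^+g^-(0)-\sigma^-\overline{g^+(0)}\big)=a(b+i\alpha)(0),\\
k_2&:=\tfrac12\big(g^-(0)+\overline{g^+(0)}\big)=\big(m(V+f'E-iaE)\big)(0).
\end{aligned}
\end{equation}

\begin{prop}\label{P:lin}
There are constants $L_1\in(0,1/4]$ and $C$, depending only on $a$, such that the following holds for $L\le L_1$. Write $\p G(f)[\Phi(f)]=\dot V+i\dot E$. Given a unit vector $(c_1,c_2)\in\R^2$, let
\[
u:=c_1V+c_2E,\qquad\dot u:=c_1\dot V+c_2\dot E,\qquad k:=c_1k_1+c_2k_2 .
\]
Then
\begin{gather}
[G]_q\le C\gamma[f']_q,\label{E1}\\
[u]_2\ge(|k|-CL\gamma)\,n,\label{E2}\\
\big|(\dot u+\alpha|D|u-bu')(0)\big|\le C\gamma^2n^2.\label{E3}
\end{gather}
\end{prop}

\begin{proof}
For real $\xi$ we put $\hat\xi:=\delta\xi+i\tH\xi$. Then $[\hat\xi]_2=\sqrt2\,[\xi]_2$ and $[\xi]_q\le[\hat\xi]_q\le C[\xi]_q$. Also $\hat\xi'(0)=\xi'(0)+i|D|\xi(0)$.
\medskip

\noindent{\em Step 1.} Let $\eta\in H^\infty$ be real, and choose real $\xi_1,\xi_2$ with $\xi_1'+i\xi_2'=\p G(f)[\eta]$. By Lemma~\ref{L:der}, the functions
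\[
w^\pm:=\xi_1+i\sigma^\pm\xi_2-ig^\pm\delta\eta
\]
satisfy the hypothesis of Lemma~\ref{L:hol}. We have
\begin{equation}\label{REL}
\delta\xi_1+i\sigma^\pm\delta\xi_2-ig^\pm(0)\delta\eta=\delta w^\pm+i\,\delta\eta\,\delta g^\pm .
\end{equation}
Let $R^\pm$ be the image of the right side under $1\mp i\tH$. Applying this operator to the left side, we get
\[
\overline{R^+}=\hat\xi_1-i\sigma^+\hat\xi_2+i\overline{g^+(0)}\hat\eta,\qquad R^-=\hat\xi_1+i\sigma^-\hat\xi_2-ig^-(0)\hat\eta .
\]
Since $\sigma^++\sigma^-=2$, it follows that
\begin{equation}\label{SOL}
\hat\xi_1-k_1\hat\eta=\tfrac12\big(\sigma^+R^-+\sigma^-\overline{R^+}\big),\qquad\hat\xi_2-k_2\hat\eta=\tfrac1{2i}\big(R^--\overline{R^+}\big).
\end{equation}
The product $\delta\eta\,\delta g^\pm$ vanishes to second order at $0$, and $\big||D|(\delta\eta\,\delta g^\pm)(0)\big|\le[\eta]_2[g^\pm]_2$. Lemma~\ref{L:hol} therefore yields
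\begin{align}
[R^\pm]_q&\le CL[w^\pm]_q+C[\delta\eta\,\delta g^\pm]_q,\label{R1}\\
|(R^\pm)'(0)|&\le Cn[w^\pm]_2+C[\eta]_2[g^\pm]_2.\label{R2}
\end{align}
We combine \eqref{REL}, \eqref{SOL}, and \eqref{R1}, and use $|g^\pm(0)|+|k_j|\le C\gamma$. For small $L$ the terms $CL[w^\pm]_q$ can be absorbed, and we obtain
\begin{equation}\label{R3}
[\xi_1]_q+[\xi_2]_q+\sum_\pm[w^\pm]_q\le C\gamma[\eta]_q+C\sum_\pm[\delta\eta\,\delta g^\pm]_q ,
\end{equation}
provided that the left side is finite. For $q=2$ it is always finite.
\medskip

\noindent{\em Step 2.} Let $\eta=f'$. We may take $\xi_1=V$ and $\xi_2=E$, and then $w^\pm=z'(0)g^\pm$. These functions are bounded and Lipschitz continuous, so \eqref{R3} holds for both values of $q$. Moreover $[\delta\eta\,\delta g^\pm]_q\le2L[g^\pm]_q\le2L[w^\pm]_q$. For small $L$ this gives
\begin{equation}\label{R4}
[G]_q+[g^+]_q+[g^-]_q\le C\gamma[f']_q ,
\end{equation}
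which contains \eqref{E1}. Now \eqref{SOL}--\eqref{R2} imply
\begin{equation}\label{R5}
[\hat u-k\widehat{f'}\,]_2\le CL\gamma n,\qquad\big|(\hat u-k\widehat{f'}\,)'(0)\big|\le C\gamma n^2 .
\end{equation}
The first of these bounds proves \eqref{E2}.
\medskip

\noindent{\em Step 3.} Let $\eta=\Phi(f)$, so that $\hat\eta=\hat V/a$. By \eqref{R4},
\[
[\eta]_2\le C\gamma n,\qquad[\delta\eta\,\delta g^\pm]_2\le[\eta]_4[g^\pm]_4\le C\gamma^2[f']_4^2\le C\gamma^2n .
\]
Hence \eqref{R3} gives $[w^\pm]_2\le C\gamma^2n$, and \eqref{R2} gives $|(R^\pm)'(0)|\le C\gamma^2n^2$. We differentiate \eqref{SOL} at $0$ and take real parts. This yields
\[
\dot u(0)=a^{-1}\re\big(k\hat V'(0)\big)+O(\gamma^2n^2).
\]
We apply the second bound in \eqref{R5} both to $V$ and to $u$, and find
\[
k\hat V'(0)=kk_1(\widehat{f'}\,)'(0)+O(\gamma^2n^2)=k_1\hat u'(0)+O(\gamma^2n^2).
\]
By \eqref{defk}, $a^{-1}\re(k_1\hat u'(0))=(bu'-\alpha|D|u)(0)$. This proves \eqref{E3}.
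\end{proof}

\begin{cor}\label{C:ext}
For every $\Lambda>0$ there is $L_2=L_2(a,\Lambda)\in(0,L_1]$ with the following property. Let $f\in H^\infty$ satisfy $\|f'\|_\infty\le L_2$, $V>0$, and $|E|\le\Lambda V$. Let $U$ be one of the four maps $f\mapsto\pm V(f)$ and $f\mapsto\pm E(f)/V(f)$. Then $\p U(f)[\Phi(f)]\le0$ at every global maximum point of $U(f)$.
\end{cor}

\begin{proof}
We may assume that the point is $0$. Constants now depend on $a$ and $\Lambda$. Note that $\alpha(0)\ge c\gamma>0$.

If $U=\pm V$, we take $(c_1,c_2)=\pm(1,0)$. Then $|k|\ge|a|\alpha(0)\ge c\gamma$. If $U=\pm E/V$, we take $(c_1,c_2)=\pm(-E(0),V(0))/\gamma$. Then \eqref{defk} gives
\[
|\re k|=\gamma^{-1}\big(m(V^2+(1-a^2)E^2)\big)(0)\ge c\gamma ,
\]
and $u=\gamma^{-1}V(0)V\,\delta U$. In both cases $u$ has a global maximum at $0$, and $\dot u(0)$ is a positive multiple of $\p U(f)[\Phi(f)](0)$. In particular,
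\[
u'(0)=0\qquad\text{and}\qquad|D|u(0)=\frac1\pi[u]_1,\quad\text{where }[u]_1:=\int_\R\frac{|\delta u(y)|}{y^2}\,dy .
\]
For small $L$, the estimate \eqref{E2}, H\"older's inequality, and \eqref{E1} yield
\[
c\gamma^2n^2\le[u]_2^2\le[u]_1^{2/3}[u]_4^{4/3}\le C[u]_1^{2/3}\big(\gamma^4L^2n^2\big)^{1/3}.
\]
Thus $\gamma n^2\le CL[u]_1$. Inserting this into \eqref{E3}, we obtain
\[
\dot u(0)\le\big(-\pi^{-1}\alpha(0)+CL\gamma\big)[u]_1 .
\]
The right side is nonpositive if $L_2$ is small enough.
\end{proof}

The last ingredient is an energy estimate, which allows us to continue the solution.

\begin{lemma}\label{L:H2}
Let $f\in H^\infty$ satisfy $\|f'\|_\infty\le L_1$, $\|f''\|_\infty\le K$, $|G|\le K$, and $V\ge1/K$. Then, with $C=C(a,K)$,
\[
\|\Phi(f)\|_2\le C\|f'\|_2\qquad\text{and}\qquad\int_\R f''\,\Phi(f)''\,dx\le C\|f\|_{H^2}^2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from Proposition~\ref{P:res}, applied to $W=G-1$. For the second we use the notation of Section~\ref{S:3}, with $u=f''$, and we set
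\[
\mathcal N(v)(x):=\int_\R\frac{|v(y)-v(x)|^2}{r^2}\,dy,\qquad\text{so that}\qquad\int_\R\mathcal N(v)\,dx=2\pi\|v\|_{\dot H^{1/2}}^2 .
\]
Since $|f'(y)-f'(x)|\le\min\{K|r|,1\}$, the function $\mathcal N(f')$ is bounded. Applying \eqref{E1} at every point, we get
\begin{equation}\label{NN}
\mathcal N(V)+\mathcal N(\alpha)+\mathcal N(b)\le C\mathcal N(f')\le C .
\end{equation}
Next,
\[
\frac3\pi\PV\int_\R\frac{\bar u-u}{r^2}\,dy=-|D|u,\qquad-\frac1\pi\PV\int_\R\frac{A'(\Delta)}rV(y)\,dy=-\re\frac{\cC[V]}{z'}=b .
\]
The first identity follows from the integral formula for $\bar u$, and the second from \eqref{SRC}. Hence \eqref{CIF} and \eqref{D3} give
\[
\Phi(f)''=-\alpha|D|u+bu'+R_1+R_2,
\]
where
\[
R_1:=\frac3\pi\int_\R\frac{\bar u-u}{r^2}\big(\omega V(y)-\alpha(x)\big)\,dy,\qquad R_2:=\frac1{8\pi}\int_\R A'''(\Delta)\bar u^3V(y)\,dy .
\]
We estimate the four terms in turn. By symmetrization and \eqref{NN},
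\begin{align*}
\int_\R\alpha u|D|u\,dx&=\frac1{2\pi}\iint_{\R^2}\frac{\big((\alpha u)(x)-(\alpha u)(y)\big)\big(u(x)-u(y)\big)}{r^2}\,dx\,dy\\
&\ge\frac1{2K}\|u\|_{\dot H^{1/2}}^2-C\|u\|_2\|u\|_{\dot H^{1/2}} .
\end{align*}
Again by \eqref{NN},
\[
\Big|\int_\R buu'\,dx\Big|\le\tfrac12\|b\|_{\dot H^{1/2}}\|u^2\|_{\dot H^{1/2}}\le C\|f'\|_{\dot H^{1/2}}\|u\|_{\dot H^{1/2}} .
\]
We have $|\omega V(y)-\alpha(x)|\le C\min\{|r|,1\}+C|V(y)-V(x)|$. The Cauchy--Schwarz and Minkowski inequalities therefore give $|R_1|\le C\mathcal N(u)^{1/2}$, so that $\|R_1\|_2\le C\|u\|_{\dot H^{1/2}}$. Finally, $|\bar u|^2\le C\min\{1,r^{-2}\}$, and for fixed $r$ the $L_2$-norm of $\bar u$ in $x$ is at most $\|u\|_2$. Thus $\|R_2\|_2\le C\|u\|_2$. Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1}]
We use the following elementary fact. Let $U$ be a ${\rm C}^1$-function of $t$ with values in the space of continuous functions that vanish at infinity. Then $M(t):=\sup U(t)$ is locally Lipschitz continuous and nonnegative. For almost every $t$ with $M(t)>0$, its derivative equals $\p_tU(t)(x)$ at each maximum point $x$ of $U(t)$. By \eqref{LWP} and the smoothing property, this applies for $t>0$ to $\pm f'$, $\pm f''$, $\pm(V-1)$, and $\pm E/V$. The suprema of all these functions, except those of $\pm f''$, are continuous at $t=0$.
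\medskip

\noindent{\em Maximum principles:} On $[0,T_+)$ we have $V>0$. By Lemma~\ref{L:max}~(i), $\sup f'$ and $\sup(-f')$ do not increase as long as their product is at most $1$. The product is less than $1$ initially, so it remains less than $1$. This proves (i). If $\|f_0'\|_\infty\le1/\sqrt3$, this bound persists by (i), and (ii) follows from Lemma~\ref{L:max}~(ii).
\medskip

\noindent{\em Global existence:} Let $\e:=L_2(a,2\Lambda)$ and assume \eqref{HYP}. By (i), $\|f'(t)\|_\infty\le\|f_0'\|_\infty\le\e\le1/4$. By Corollary~\ref{C:ext}, the quantities $\|E/V\|_\infty$, $\sup V$, and $-\inf V$ do not increase as long as $\|E/V\|_\infty\le2\Lambda$. By continuity they are nonincreasing on all of $[0,T_+)$. We may assume $f_0\ne0$. Lemma~\ref{L:max}~(iii) gives, for almost every $t$,
\[
\frac d{dt}\|f''(t)\|_\infty\le-\frac{\inf V(f_0)}{8\pi\|f_0'\|_\infty}\|f''(t)\|_\infty^2 ,
\]
and \eqref{DEC} follows on $(0,T_+)$.

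Suppose that $T_+<\infty$. On $[T_+/2,T_+)$ the hypotheses of Lemma~\ref{L:H2} hold with a fixed $K$. By Gronwall's lemma, $f$ is bounded in $H^2(\R)$ on this interval, and $\p_tf$ is bounded in $L_2(\R)$. Hence $f(t)$ converges in $L_2(\R)$ as $t\to T_+$, and by interpolation it converges in $H^s(\R)$. The limit $f_*$ satisfies $V(f_*)\ge\inf V(f_0)>0$, so $f_*\in\cO$. The local solution starting at $f_*$ extends $f$ within the class \eqref{LWP}. This contradicts the maximality of $T_+$, and (iii) is proved.
\end{proof}

\appendix

\section{The limit of a small bump}\label{S:A}

\begin{proof}[Proof of Lemma~\ref{L:bump}]
For $\lambda\in(0,1]$ let $F_\lambda:=f(\lambda\,\cdot)/\lambda$. Equation \eqref{EQG} is scale invariant. Hence $G(F_\lambda)=G(f)(\lambda\,\cdot)$, and the function to be studied is
\[
W_\lambda:=G(F_\lambda+\psi)-G(F_\lambda).
\]
The norms $\|F_\lambda'\|_\infty$ and $\|F_\lambda'\|_{\dot H^{1/2}}$ do not depend on $\lambda$, and $F_\lambda''$ is bounded in every $H^k(\R)$. Thus the constants in Lemma~\ref{L:smooth} and Proposition~\ref{P:res} are uniform for the family $F_\lambda+\psi$.

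Let $Z:=\id+iF_\lambda$ and $\widetilde Z:=Z+i\psi$, and define
\[
\mathcal D_\lambda[u](x):=\frac1\pi\PV\int_\R\Big(\frac1{\widetilde Z(y)-\widetilde Z(x)}-\frac1{Z(y)-Z(x)}\Big)u(y)\,dy .
\]
Then
\[
\cC(F_\lambda+\psi)-\cC(F_\lambda)=\frac{i\psi'}{Z'}\cC(F_\lambda)+\widetilde Z'\mathcal D_\lambda .
\]
The last identity in \eqref{CAU} gives $\widetilde Z'\mathcal D_\lambda[Z']=-i\,\cC(F_\lambda+\psi)[\psi']$. We put $e_\lambda:=E(F_\lambda)-E_0Z'/(1+i\ell)$ and subtract the equations \eqref{EQG} for $F_\lambda+\psi$ and $F_\lambda$. This yields
\begin{equation}\label{EQWl}
W_\lambda=\frac{iG(F_\lambda)}{Z'}\psi'+a\widetilde Z'\mathcal D_\lambda[e_\lambda]+a\,\cC(F_\lambda+\psi)\Big[\im W_\lambda-\frac{iE_0}{1+i\ell}\psi'\Big].
\end{equation}
We pass to the limit in the three terms.

The first term converges in $H^1(\R)$ to $iG_0\psi'/(1+i\ell)$, because $\psi$ has compact support.

For the second term we write
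\begin{gather*}
\mathcal D_\lambda[e_\lambda]=\frac1\pi\int_0^\infty\frac{j_\lambda(\cdot,r)-j_\lambda(\cdot,-r)}r\,dr,\\
j_\lambda(x,r):=\frac{-i\Delta_\psi}{(1+i\Delta_{F_\lambda})(1+i\Delta_{F_\lambda+\psi})}(x,x+r)\;e_\lambda(x+r).
\end{gather*}
The function $e_\lambda$ and each of its derivatives are bounded uniformly in $\lambda$ and tend to zero locally uniformly. Hence $\|j_\lambda(\cdot,r)\|_{H^1}\le C/|r|$ for $|r|\ge1$, and $\|\p_rj_\lambda(\cdot,r)\|_{H^1}\le C$ for $|r|\le1$. For fixed $r$, the function $j_\lambda(\cdot,r)$ has support in a fixed compact set and tends to zero in $H^1(\R)$. By dominated convergence, $\widetilde Z'\mathcal D_\lambda[e_\lambda]\to0$ in $H^1(\R)$.

For the third term we claim that
\begin{equation}\label{STR}
\big(\cK(F_\lambda+\psi)-\cK(\ell\,\id+\psi)\big)[u]\to0\quad\text{in $H^1(\R)$,}\qquad u\in L_2(\R).
\end{equation}
The kernels converge pointwise and are bounded by $C/(1+|x-y|)$. This gives convergence in $L_2(\R)$ for $u\in{\rm C}_0^\infty(\R)$. The operators are uniformly bounded from $L_2(\R)$ to $H^2(\R)$, so \eqref{STR} follows by interpolation and density.

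Subtracting \eqref{EQW} from \eqref{EQWl}, we conclude that
\[
W_\lambda-W=\varphi_\lambda+a\,\cC(F_\lambda+\psi)[\im(W_\lambda-W)],
\]
where $\varphi_\lambda\to0$ in $H^1(\R)$. The uniform bound in Proposition~\ref{P:res} implies $W_\lambda\to W$ in $H^1(\R)$.
\end{proof}

\end{document}
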